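# Continuum many minimal arithmetical varieties of quandles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonatto and Fioravanti proved that a variety of left quasigroups with a Taylor term has a Mal'cev term, and that a congruence meet-semidistributive one is arithmetical. They left open whether any nontrivial variety of quandles is of the second kind. We complete their classification. For every $k\ge3$ there are continuum many minimal varieties of quandles that satisfy $L_x^k=1$ and are arithmetical. Both the range of $k$ and the number of varieties are optimal. The proof is an iterated small cancellation construction.

## 1. Introduction

A *left quasigroup* is an algebra $(Q,*,\backslash)$ in which each map $L_x\colon y\mapsto x*y$ is a permutation with inverse $y\mapsto x\backslash y$. It is a *quandle* if each $L_x$ is an automorphism fixing $x$. It is a *$k$-quandle* if moreover $L_x^k=1$ for all $x$. A variety is *arithmetical* if it is congruence permutable and congruence distributive. It is *minimal* if it is nontrivial and has no proper nontrivial subvariety.

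### Previous results

Bonatto and Fioravanti [BF, Theorems 3.2 and 3.5] showed that every nontrivial variety of left quasigroups has exactly one of the following types.

* **Type I.** It contains the two-element projection quandle $P_2$ and has no Taylor term.
* **Type II.** It has a Mal'cev term but is not congruence meet-semidistributive.
* **Type III.** It is arithmetical.

They proved that a nontrivial variety of quandles has type III exactly when it has no nontrivial finite member. They also proved that this never happens for $2$-quandles [BF, Theorem 4.9 and Corollary 4.11]. They posed the existence of a variety of quandles of type III as an open problem.

Type III is also impossible for medial left quasigroups [BF, B1]. Bonatto later extended the characterization of type III to idempotent left quasigroups [B2]. He also found finite simple nonabelian quandles with a Mal'cev term [B3], but these generate varieties of type II. To my knowledge, no variety of quandles of type III was known.

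### New results

Fix positive integers $h,n$ with $16\mid h$. In the free group $F=F(x,y)$ put
$$u_e=x^e(xy^{-1})x^{-e}\qquad(e=-1,0,1).$$
Let $e_j=0,1,0,-1$ according as $j\equiv1,2,3,0\pmod4$. Let $m_j=-jn$ if $j\equiv5,\dots,12\pmod{16}$, and $m_j=jn$ otherwise. For $i\in\mathbb N=\{0,1,\dots\}$ define a word and a quandle term by
$$W_i(x,y)=\prod_{j=ih+1}^{ih+h}u_{e_j}^{\,m_j},\qquad w_i(x,y)=W_i(L_x,L_y)(x).$$

**Theorem A.** *There are $h,n$ such that, for every $k\ge3$ and every $S\subseteq\mathbb N$, some infinite $k$-quandle satisfies*
$$w_i(x,y)\approx y\quad(i\in S),\qquad w_i(x,y)\approx x\quad(i\notin S).\tag{1}$$
*Each single identity $w_i(x,y)\approx y$ defines an arithmetical variety of quandles.*

**Theorem B.** *For every $k\ge3$, each of the types I, II and III contains $2^{\aleph_0}$ varieties of $k$-quandles, and type III contains $2^{\aleph_0}$ minimal ones. In particular, a nontrivial congruence distributive variety of $k$-quandles exists if and only if $k\ge3$.*

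The integers $h,n$ are absolute constants, which we do not compute.

Our relators, products of high powers with varying exponents, are modelled on those in Ol'shanskii's construction of a nonabelian variety of groups whose finite members are abelian [O, Chapter 9]. The idea of iterating small cancellation with uniform geometric constants is due to Delzant and Gromov [DG], and we use Coulon's form of their theory [C1]. The way we carry an acylindricity condition through cone-offs and quotients is in the spirit of [DGO, Section 5].

## 2. Algebraic reductions

Let $N$ be the normal closure of $xy^{-1}$ in $F$. Every $U\in N$ satisfies $U(x,x)=1$.

**Proposition 2.1.** *A variety of quandles is arithmetical if and only if it satisfies $W(L_x,L_y)(x)\approx y$ for some $W\in[N,N]$.*

*Proof.* Suppose the identity holds, and write $W=\prod_q[U_q,V_q]$ with $U_q,V_q\in N$. Put
$$m(x,y,z)=W(L_y,L_x)(z),\qquad M(x,y,z)=\Big(\prod_q[U_q(L_x,L_y),V_q(L_x,L_z)]\Big)(x).$$
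Then $m(x,x,z)=z$ and $m(x,y,y)=x$. Also $M(x,x,z)=M(x,y,x)=x$ and $M(x,y,y)=y$. So $m$ is a Mal'cev term and $M$ is a majority term, and the variety is arithmetical.

Conversely, let $Q$ be free on $x,y$ in an arithmetical variety. The group $F$ acts on $Q$ through $L_x,L_y$, and the image of $N$ is the displacement group $\langle L_pL_q^{-1}:p,q\in Q\rangle$. The orbits of $[N,N]$ form a congruence. The quotient has abelian displacement group, so it is medial [J], and hence trivial [BF, Corollary 4.5]. Thus $y$ lies in the $[N,N]$-orbit of $x$. ∎

Since $j-(j+4)-(j+8)+(j+12)=0$, each $u_e$ has exponent sum zero in $W_i$. Hence $W_i\in[N,N]$, which gives the last sentence of Theorem A.

*Proof of Theorem B from Theorem A.* For $0\in S\subseteq\mathbb N$, let $\mathcal V_S$ be the variety of $k$-quandles defined by (1). These varieties are nontrivial and arithmetical, and any two have trivial intersection. Each contains a minimal variety, by Zorn's lemma. This proves the assertion about type III.

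Choose a prime $p\equiv1\pmod k$ and $\tau\in\mathbb F_p^\times$ of order $k$. Let $Q_0$ be the $k$-quandle on $\mathbb F_p$ with $x*y=(1-\tau)x+\tau y$. In $Q_0$ the elements of $N$ act as translations, so both $Q_0$ and $P_2$ satisfy $w_i(x,y)\approx x$ for all $i$. Therefore each of the joins $\mathcal V_S\vee\mathcal V(P_2)$ and $\mathcal V_S\vee\mathcal V(Q_0)$ determines $S$. The first join has type I.

For the second, choose an integer $q$ with $q(1-\tau)=-1$ in $\mathbb F_p$, and put $s(x,y)=(L_xL_y^{-1})^q(x)$. Then $s(x,y)=y$ in $Q_0$. So $s(w_0(x,y),y)\approx y$ holds in $Q_0$ and in $\mathcal V_S$, but fails in $P_2$. The second join thus omits $P_2$ and has a nontrivial finite member, so it has type II.

The cases $k\le2$ are excluded by [BF, Corollary 4.11]. ∎

From now on fix $k\ge3$ and $S$. Call a pair $(x,y)$ of elements of a group *good* if
$$W_i(x,y)\,x\,W_i(x,y)^{-1}=\begin{cases}y&(i\in S),\\ x&(i\notin S).\end{cases}$$
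Homomorphisms preserve goodness, and every pair $(x,x)$ is good. We will construct a group with an infinite conjugacy class of elements of order $k$ in which all pairs are good. With the operation $x*y=xyx^{-1}$, this class proves Theorem A.

## 3. Geometric preliminaries

All spaces are length spaces and all actions are isometric. We write $[p,q]$ for any path from $p$ to $q$ of length at most $d(p,q)+1$. We write $\|g\|=\lim d(p,g^mp)/m$. An isometry is *loxodromic* if $\|g\|>0$, and *elliptic* if it has bounded orbits.

A constant is *absolute* if it is independent of the group, the space, $k$, $S$, and the parameters $R,\ell,\rho,h,n$. Constants implicit in $O(\cdot)$ are absolute, while those in $O_R(\cdot)$ may depend on $R$. We will choose $R$ first, then $\ell$ and $\rho$, then $h$, and finally $n$.

### Standard facts

Consider a hyperbolic space whose hyperbolicity constant is absolute. By the *axis* $Y_g$ of a loxodromic isometry $g$ we mean its cylinder [C1, Section 2; LS, Section 2]. This is a strongly quasi-convex set, determined equivariantly by the two fixed points of $g$ at infinity. It lies at Hausdorff distance $O(1)$ from a $(1,O(1))$-quasi-geodesic line joining them.

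For an axis $Y$, choose $\pi_Y(p)\in Y$ within $d(p,Y)+1$ of $p$. Define the pseudometric $d_Y(p,q)=d(\pi_Yp,\pi_Yq)$. We use the following standard facts; see [CDP] and [C1, Section 2].

**(H1)** An isometry $g$ moves the midpoint of $[p,gp]$ by at most $\|g\|+O(1)$. If it moves $p$ and $q$ by at most $s$, it moves each point of $[p,q]$ by at most $s+O(1)$.

**(H2)** An isometry $g$ fixing both ends of an axis $Y$ acts along $Y$ as a translation by $\pm\|g\|$, up to $O(1)$. If $\|g\|$ exceeds an absolute constant, then $d(p,gp)=\|g\|+2d(p,Y)+O(1)$ for all $p$.

**(H3)** We have $d_Y\le d+O(1)$. For $q\in Y$, the path $[p,q]$ passes within $O(1)$ of $\pi_Y(p)$. If another axis $Y'$ has $d_Y$-diameter at least $s$, then $Y$ and $Y'$ are $O(1)$-close along a segment of length $s-O(1)$.

**(H4)** Quasi-geodesics stay uniformly close to geodesics. Local quasi-geodesics, at a scale large enough in terms of their constants, are uniform global quasi-geodesics.

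**(H5)** Let $(z_j)_{j\in\mathbb Z}$ satisfy $gz_j=z_{j+2}$. Suppose the Gromov products $(z_{j-1},z_{j+1})_{z_j}$ are at most $s$, and consecutive distances are large enough in terms of $s$. Then $g$ is loxodromic, and each $z_j$ is within $s+O(1)$ of $Y_g$.

### The small cancellation theorem

The following theorem is due to Delzant–Gromov and Coulon [DG; C1, Corollary 3.12 and Propositions 3.15, 6.7]. For its statement for general actions on length spaces, see [C2, Section 4], [CS, Theorem A.3] or [LS, Lemma 6.3].

**Theorem 3.1.** *There are absolute constants $\delta_0,\Delta_0,\rho_0>0$ and $\delta\ge\max(1,\delta_0)$ with the following property. Let $G$ act on a $\delta'$-hyperbolic space $T$ with $\delta'\le\delta_0$, and let $\rho\ge\rho_0$. Let $\mathcal Q$ be a $G$-invariant family of pairs $(H,A)$, where $A\subseteq T$ is strongly quasi-convex and $H$ is a normal subgroup of its stabilizer. Assume that:*

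* *for distinct pairs, the $20\delta'$-neighbourhoods of the sets $A$ intersect in a set of diameter at most $\Delta_0$;*
* *every nontrivial element $g$ of every $H$ has $\|g\|\ge10\pi\sinh\rho$.*

*Let $K$ be generated by the groups $H$. Let $(\dot T,\dot d)$ be obtained from $T$ by attaching a hyperbolic cone of radius $\rho$ along each $A$. Then $\dot T/K$ is a $\delta$-hyperbolic length space on which $G/K$ acts. For every $p\in T$:*

1. *the projection maps the ball $B(p,\rho/20)\subseteq\dot T$ isometrically onto $B(\bar p,\rho/20)$;*
2. *$\dot d(p,gp)\ge\rho/5$ for all $g\in K\setminus\{1\}$.*

We also use the comparison of metrics from [C1, Sections 4 and 5]. For $p,q\in T$,
$$\dot d(p,q)\le d_T(p,q),\qquad d_T(p,q)\le\pi\sinh\big(\dot d(p,q)/2\big)\ \text{ if }\dot d(p,q)<2\rho.\tag{2}$$

### Tame actions

Keep $\delta$ from Theorem 3.1. Fix an absolute constant $\kappa\ge1$ such that every isometry $g$ of a $\delta$-hyperbolic space with $\|g\|\le1$ moves the midpoint of $[p,gp]$ by at most $\kappa$. We also require $\kappa$ to exceed the two displacement bounds marked $(\dagger)$ below. Neither bound depends on $\kappa$.

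Let $\operatorname{St}(p,q;s)$ be the set of group elements that move both $p$ and $q$ by at most $s$.

**Definition.** Let $R>\kappa$. An action of $G$ on a $\delta$-hyperbolic space $X$ is *$R$-tame* if, whenever $d(p,q)\ge R$, the set $\operatorname{St}(p,q;\kappa)$ is either $\{1\}$ or contained in a cyclic group $\langle c\rangle$ with $\|c\|\ge1/R$.

For the axis $Y$ of an element of $G$, let $E(Y)$ be its stabilizer and $E^+(Y)$ the subgroup fixing both ends. For $g\ne1$ put
$$M_g=\begin{cases}Y_g&\text{if $g$ is loxodromic},\\ \{p:d(p,gp)\le\kappa\}&\text{otherwise.}\end{cases}$$

**Lemma 3.2.** *An $R$-tame action has the following properties.*

**(a)** *Each $E^+(Y)$ is infinite cyclic, with a generator of length at least $1/R$. Hence elliptic elements of $E(Y)$ have order at most $2$, and an element commuting with two loxodromic elements with distinct axes is trivial.*

**(b)** *If $g\neq1$ is not loxodromic, it is elliptic, and $M_g$ is nonempty of diameter at most $R$. For all $g\ne1$ and all $p$, the midpoint of $[p,gp]$ is within $O_R(1)$ of $M_g$.*

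**(c)** *If $Y_g\ne Y_{g'}$, then $Y_{g'}$ has $d_{Y_g}$-diameter $O(\|g\|+\|g'\|+R)$.*

**(d)** *Let $x,y\neq1$ be elliptic, $o\in M_x$ and $o'\in M_y$. If $xy$ is elliptic, then $d(o,o')=O_R(1)$. Otherwise $o$ and $o'$ are within $O_R(1)$ of $Y_{xy}$.*

*Proof.* (a) Take $p,q\in Y$ with $d(p,q)\ge R$. Suppose the signed translation lengths of $f,f'\in E^+(Y)$ differ by at most $1$. By (H2), $f^{-1}f'$ moves $p$ and $q$ by $O(1)$ $(\dagger)$, so it lies in $\operatorname{St}(p,q;\kappa)$. This set is finite, and its nontrivial elements have length at least $1/R$.

It follows that every nontrivial element of $E^+(Y)$ has length at least $1/R$, and that only finitely many have length below any given bound. If $Y=Y_g$, every coset of $\langle g\rangle$ contains an element of length at most $\|g\|+O(1)$. So $E^+(Y)$ is torsion-free and virtually infinite cyclic, hence infinite cyclic.

The two consequences hold because squares of elements of $E(Y)$ lie in $E^+(Y)$, and the centralizer of a loxodromic element $g$ lies in $E^+(Y_g)$.

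(b) Suppose $g$ is not loxodromic. The midpoints lie in $M_g$ by the choice of $\kappa$. Tameness bounds the diameter of this $g$-invariant set by $R$.

Suppose $g$ is loxodromic. Choose $m=O(R)$ so that the formula in (H2) applies to $g^m$. Since $d(z,g^mz)\le m\,d(z,gz)$, we obtain
$$d(z,gz)\le\|g\|+s\ \Longrightarrow\ d(z,Y_g)=O_R(s+1).\tag{3}$$
Now apply (H1).

(c) Suppose the diameter exceeds a large absolute multiple of $\|g\|+\|g'\|+R$. By (H2) and (H3), $g$ and $g'$ act as translations, up to $O(1)$, along a common segment of comparable length. Let $w=[g,g']$. Then $w$, $gwg^{-1}$ and $g'wg'^{-1}$ move two points at distance $R$ near the middle of the segment by $O(1)$ $(\dagger)$.

If $w=1$, then $Y_g=Y_{g'}$. Otherwise, by tameness, these three elements are loxodromic with the same axis. So $g$ and $g'$ preserve $Y_w$, and again $Y_g=Y_w=Y_{g'}$.

(d) Put $u=xy$, $z_{2j}=u^jo$ and $z_{2j-1}=u^jo'$. The point $z_1$ is within $\kappa$ of $xo'$, and $z_{-2}$ is within $\kappa$ of $y^{-1}o$. So consecutive distances are $d(o,o')+O(1)$. By (b), all products $(z_{j-1},z_{j+1})_{z_j}$ are $O_R(1)$.

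If $d(o,o')$ is large in terms of $R$, then (H5) shows that $u$ is loxodromic and gives the conclusion. Otherwise $d(o,o')=O_R(1)$, so $u$ moves both points by $O_R(1)$. If $u$ is loxodromic, apply (3). ∎

## 4. Removing the dependence on $R$

Let $G$ act $R$-tamely on $X$. Let $\ell$ exceed $R$, $4(\kappa+1)$, and all the bounds $O(1)$ and $O_R(1)$ of Section 3.

Call an axis $Y$ *short* if a generator of $E^+(Y)$ has length at most $\ell$. Call an element *long* if it is loxodromic and its axis is not short.

Let $Z$ be the graph whose vertices are the points of $X$. Two vertices are adjacent if they are at distance at most $\ell$ or lie on a common short axis. The group $G$ acts on $Z$. Distances, lengths and paths without a subscript refer to $X$.

Lemma 3.2(c) and (H3) give the following.

**(P1)** If $Y\ne Y'$ are short, then $d_Y(p,q)=O(\ell)$ for all $p,q$ within $O(\ell)$ of $Y'$.

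**(P2)** For each edge $pq$ of $Z$, we have $d_Y(p,q)=O(\ell)$ for all short axes $Y$ with at most one exception.

**Proposition 4.1.** *There is an absolute constant $D\ge1$ with the following properties.*

**(a)** *$Z$ is $D$-hyperbolic, and $\|g\|_Z\le\|g\|/\ell$ for all $g$.*

**(b)** *If $g$ is long, then $\|g\|_Z\ge1/D$. Otherwise $g$ has an orbit of $Z$-diameter at most $1$.*

**(c)** *If $d_Z(p,q)\ge D(s+1)$, then $\operatorname{St}_Z(p,q;s)$ is trivial or generates a cyclic group with a long generator.*

*Proof.* (a) We use Bowditch's criterion [Bo, Proposition 3.1]. Suppose each pair of vertices of a graph is joined by a chosen connected subgraph. Suppose triangles of these subgraphs are uniformly slim, and the subgraphs for adjacent vertices have uniformly bounded diameter. Then the graph is hyperbolic, and the subgraphs are Hausdorff close to geodesics. The resulting constants depend only on the two given bounds.

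Take the subgraphs spanned by the paths $[p,q]$. Slimness is inherited from $X$. For adjacent $p,q$, the path either has length at most $\ell+1$ or stays $O(1)$-close to a short axis. In both cases its $Z$-diameter is $O(1)$. So $Z$ is $O(1)$-hyperbolic, and
$$d(z,[p,q])=O(\ell)\ \Longrightarrow\ d_Z(p,z)\le d_Z(p,q)+O(1).\tag{4}$$
The bound on $\|g\|_Z$ follows from $d_Z\le d/\ell+1$.

(b) If $g\neq1$ is not long, then $M_g$ has $Z$-diameter at most $1$. If $g$ is long, then $\|g\|>\ell$. By Lemma 3.2(c), the endpoints of every edge of $Z$ are then at $d_{Y_g}$-distance $O(\|g\|)$. For $p\in Y_g$ this gives
$$m\|g\|-2\le d_{Y_g}(p,g^mp)\le O(\|g\|)\,d_Z(p,g^mp).$$
Divide by $m\|g\|$ and let $m\to\infty$.

(c) We may assume that $p,q$ are vertices. Let $g\ne1$ belong to $\operatorname{St}_Z(p,q;s)$. By Lemma 3.2(b) and (4), there are $p_g,q_g\in M_g$ within $Z$-distance $s+O(1)$ of $p,q$ respectively. If $g$ is not long, this gives $d_Z(p,q)=O(s+1)$, which is excluded for large $D$.

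Suppose two such elements $g,g'$ have distinct axes, with $\|g\|\ge\|g'\|$. Let $z,z'$ be the projections of $p_{g'},q_{g'}$ to $Y_g$. Apply (H3) and (4) to $[p_{g'},p_g]$ and $[q_{g'},q_g]$. This shows that $d_Z(p,z)$ and $d_Z(q,z')$ are $O(s+1)$. In particular $d_Z(z,gz)=O(s+1)$.

By Lemma 3.2(c), $d(z,z')=O(\|g\|)$. So $z'$ is $O(1)$-close to $[g^{-m}z,g^mz]$ for some $m=O(1)$. By (4), $d_Z(z,z')=O(s+1)$, and again $d_Z(p,q)=O(s+1)$.

Thus, for large $D$, all nontrivial elements of $\operatorname{St}_Z(p,q;s)$ are long and have the same axis. Lemma 3.2(a) finishes the proof. ∎

## 5. The relators

Keep the setting of Section 4. Let $a\in G$ be elliptic of order $k$. Call a pair $(x,y)$ of conjugates of $a$ *active* if $u=xy^{-1}$ is loxodromic with a short axis. Choose one representative of each orbit of active pairs under simultaneous conjugation. A *datum* is a triple $\omega=(x,y,i)$, where $(x,y)$ is a chosen representative and $i\in\mathbb N$.

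Fix a datum. Since $k\ge3$, Lemma 3.2(a) gives
$$xY_u\ne Y_u.\tag{5}$$
This is the only place where $k\ge3$ is used.

Choose $t\in G$ with $txt^{-1}=y$ if $i\in S$, and with $txt^{-1}=x$ otherwise. By (5), $t$ and $tx^{-1}$ cannot both preserve $Y_u$. Replacing $t$ by $tx$ if necessary, we arrange that
$$tx^{-1}Y_u\ne Y_u.\tag{6}$$
Define
$$r_\omega=W_i(x,y)\,t^{-1}.$$
Killing all the elements $r_\omega$ makes every active pair good.

**Proposition 5.1.** *There are absolute constants $h_0,\Delta$ such that the following holds when $h\ge h_0$ and $n$ is large enough in terms of $R,\ell,h$.*

**(a)** *$\|r_\omega\|_Z\ge h/\Delta$ for every datum $\omega$. Denote the axis of $r_\omega$ in $Z$ by $A_\omega$.*

**(b)** *If the $20D$-neighbourhoods of $fA_\omega$ and $f'A_{\omega'}$ intersect in a set of diameter greater than $\Delta$, then $\omega=\omega'$ and $f^{-1}f'\in\langle r_\omega\rangle$.*

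*Proof.* We take $n$ so large that $n/R$ exceeds every bound of the form $O(h\ell)$ below. None of these bounds depends on the datum.

**Step 1: chains.** Fix $\omega=(x,y,i)$, and choose $o\in M_x$ and $o'\in M_y=M_{y^{-1}}$. By Lemma 3.2(d), the points $o,o',uo'$ are $O(\ell)$-close to $Y_u$. We also have $d(o,xo)\le\kappa$ and $d(uo',xo')\le\kappa$. Hence $o$ and $xo'$ are both $O(\ell)$-close to each of $Y_u$ and $xY_u$. By (5) and (P1), $d(o,xo')=O(\ell)$, so $d(o,o')=O(\ell)$. Since $to\in M_x\cup M_y$, it follows that $d(o,to)=O(\ell)$.

For $j\in\mathbb Z$, let $[j]$ be the element of $\{ih+1,\dots,ih+h\}$ congruent to $j$ modulo $h$. Given $f\in G$, define $(g_j)_{j\in\mathbb Z}$ by $g_{ih+1}=f$ and
$$g_{j+1}=\begin{cases}g_j\,u_{e_j}^{m_{[j]}}&(h\nmid j),\\ g_j\,u_{e_j}^{m_{[j]}}\,t^{-1}&(h\mid j).\end{cases}$$
Put
$$p_j=g_jo,\qquad v_j=g_ju_{e_j}g_j^{-1},\qquad Y_j=Y_{v_j}=g_jx^{e_j}Y_u.$$
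We call this the *chain* of $(\omega,f)$. It satisfies $g_{j+h}=fr_\omega f^{-1}g_j$. Replacing $f$ by $fr_\omega$ shifts its indices by $h$.

The axes $Y_j$ are short, and consecutive ones are distinct. For $h\nmid j$ this follows from (5) and $|e_{j+1}-e_j|=1$. For $h\mid j$ it follows from (6), because $Y_j=g_{j+1}tx^{-1}Y_u$ and $Y_{j+1}=g_{j+1}Y_u$.

Both $p_j$ and $p_{j+1}$ are $O(\ell)$-close to $Y_j$. The point $p_{j+1}$ is $O(\ell)$-close to $v_j^{m_{[j]}}p_j$, and equals it if $h\nmid j$. By (H2) and (P1), every short axis $Y$ satisfies
$$d_Y(p_j,p_{j+1})=\begin{cases}[j]\,n\|u\|+O(\ell)&(Y=Y_j),\\ O(\ell)&(Y\ne Y_j).\end{cases}\tag{7}$$
Note that $[j]\,n\|u\|\ge n/R$.

**Step 2: chains are quasi-geodesics in $Z$.** We claim that any $h+1$ consecutive axes of a chain are distinct. If not, choose $Y_\alpha=Y_\beta$ with $0<\beta-\alpha\le h$ minimal. Then $Y=Y_{\alpha+1}$ occurs exactly once among $Y_\alpha,\dots,Y_\beta$. By (7), $d_Y(p_\alpha,p_\beta)\ge n/R-O(h\ell)$. But both points are $O(\ell)$-close to $Y_\alpha$, which contradicts (P1).

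For $0\le\beta-\alpha\le h$ and short $Y$, the triangle inequality now gives
$$d_Y(p_\alpha,p_\beta)=\begin{cases}[j]\,n\|u\|+O(h\ell)&\text{if $Y=Y_j$ with }\alpha\le j<\beta,\\ O(h\ell)&\text{otherwise.}\end{cases}\tag{8}$$
Taking $Y=Y_{\alpha+1}$ and using (P1) twice, we obtain:

**(P3)** If $2\le\beta-\alpha\le h$, no point is $O(\ell)$-close to both $Y_\alpha$ and $Y_\beta$.

Still assuming $\beta-\alpha\le h$, suppose a path in $Z$ from $p_\alpha$ to $p_\beta$ has fewer than $\beta-\alpha$ edges. Then some $Y_j$ with $\alpha\le j<\beta$ is not the exception in (P2) for any of its edges. So $d_{Y_j}(p_\alpha,p_\beta)=O(h\ell)$, contrary to (8). On the other hand $d_Z(p_j,p_{j+1})=O(1)$. Therefore
$$\beta-\alpha\le d_Z(p_\alpha,p_\beta)\le O(\beta-\alpha)\qquad(0\le\beta-\alpha\le h).$$

By (H4), once $h$ exceeds an absolute constant, $(p_j)$ is a quasi-geodesic in $Z$ with absolute constants. This proves (a). It also shows that $\{p_j\}$ is at Hausdorff distance $O(1)$ from $fA_\omega$ in $Z$.

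**Step 3: overlapping chains share six consecutive axes.** Assume the hypothesis of (b), and use primes for the chain of $(\omega',f')$. By (H4), there is an absolute integer $B$ such that a stretch of the first chain lies within $Z$-distance $B$ of the second. The length of this stretch tends to infinity with $\Delta$.

Put $N_0=6(2B+3)$. For a large absolute $\Delta$ there are therefore indices with
$$\beta-\alpha=N_0,\qquad d_Z(p_\alpha,p'_{\alpha'})\le B,\qquad d_Z(p_\beta,p'_{\beta'})\le B.$$
Here $|\beta'-\alpha'|=O(N_0)$. We take $h_0$ larger than both this bound and $N_0$.

By (P2), all but at most $2B$ short axes $Y$ satisfy
$$d_Y(p_\alpha,p_\beta)=d_Y(p'_{\alpha'},p'_{\beta'})+O(\ell).$$
Apply (8) to both chains. For all but at most $2B$ indices $j\in[\alpha,\beta)$, we obtain an index $\phi(j)$ between $\alpha'$ and $\beta'$ such that $Y_j=Y'_{\phi(j)}$ and
$$[j]\,n\|u\|=[\phi(j)]'\,n\|u'\|+O(h\ell).$$
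Let $c$ generate $E^+(Y_j)$. Both main terms are integer multiples of $n\|c\|\ge n/R$. So they are equal:
$$[j]\,\|u\|=[\phi(j)]'\,\|u'\|.\tag{9}$$

The map $\phi$ is injective, since the axes $Y_j$ are distinct. Discard also the indices with $h\mid j$ or $h\mid\phi(j)$, of which there are at most two. At most $2B+2$ indices have now been discarded, so a block $J$ of six consecutive indices remains.

For $j,j+1\in J$, the point $p_{j+1}$ is $O(\ell)$-close to both $Y'_{\phi(j)}$ and $Y'_{\phi(j+1)}$. By (P3), $|\phi(j+1)-\phi(j)|=1$. By injectivity, $\phi$ has constant slope $\varepsilon=\pm1$ on $J$.

Subtracting consecutive instances of (9) gives $\|u\|=\varepsilon\|u'\|$. Hence $\varepsilon=1$, $\|u\|=\|u'\|$ and $[j]=[\phi(j)]'$. In particular $i=i'$ and $\phi(j)\equiv j\pmod h$. Multiplying $f'$ on the right by a power of $r_{\omega'}$, we may assume that $\phi(j)=j$ on $J$.

**Step 4: the chains coincide.** For each of the last five indices $j\in J$, both $p_j$ and $p'_j$ are $O(\ell)$-close to each of $Y_{j-1}$ and $Y_j$. So $d(p_j,p'_j)=O(\ell)$ by (P1).

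Let $j$ be one of the four inner indices of $J$. The elements $v_j,v'_j$ have the same length and lie in the cyclic group $E^+(Y_j)$. Thus $v'_j=v_j^{\pm1}$. If the sign were negative, comparing $p_{j+1}$ with $p'_{j+1}$ would give $2[j]\,n\|u\|=O(\ell)$, which is false. So $v'_j=v_j$.

One of the two middle indices $j$ of $J$ is odd. For this index, $e_j=0$ and $\{e_{j-1},e_{j+1}\}=\{-1,1\}$. The recursion gives
$$g_ju_{e_{j-1}}g_j^{-1}=v_{j-1},\qquad g_ju_0g_j^{-1}=v_j,\qquad g_ju_{e_{j+1}}g_j^{-1}=v_j^{-m_{[j]}}v_{j+1}v_j^{m_{[j]}},$$
and likewise for the second chain. So $g=g_j^{-1}g'_j$ satisfies $gu'_eg^{-1}=u_e$ for $e=-1,0,1$.

Both $x$ and $gx'g^{-1}$ therefore conjugate $(u_{-1},u_0)$ to $(u_0,u_1)$. By (5) and Lemma 3.2(a), they are equal. The equation for $e=0$ then gives $gy'g^{-1}=y$.

We chose only one representative of each orbit, so $(x,y)=(x',y')$ and $\omega=\omega'$. Now $g$ commutes with $u_0$ and $u_1$, so $g=1$. Hence $g_j=g'_j$, and the recursion gives $f=f'$. This proves (b). ∎

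## 6. The induction

Call $(G,a,X)$ *admissible* if:

* $G$ acts $R$-tamely on $X$;
* $a$ is elliptic of order $k$;
* every pair $(x,y)$ of conjugates of $a$ with $xy^{-1}$ elliptic is good.

**Proposition 6.1.** *The parameters $R,\ell,h,n$ can be chosen, independently of $k$ and $S$, so that the following holds. For every admissible $(G,a,X)$ there are an admissible $(\bar G,\bar a,\bar X)$ and an epimorphism $g\mapsto\bar g$ from $G$ to $\bar G$ such that:*

**(i)** *$\|\bar g\|\le\|g\|/2$ for all $g$;*

**(ii)** *if $g\ne1$ and $\|g\|\le\ell$, then $\bar g$ is nontrivial and elliptic.*

*Proof.* **The parameters.** Put
$$\lambda=\min\{1,\ \delta_0/D,\ \Delta_0/\Delta\},\qquad \psi(s)=\lambda^{-1}\pi\sinh(s/2).$$
Choose an integer $\mu>D\psi(3\kappa+2)$. By (H1), there is an absolute $\kappa_1\ge\kappa$ such that, in a $\delta$-hyperbolic space, elements of $\operatorname{St}(p,q;\kappa)$ move each point of $[p,q]$ by at most $\kappa_1$. Put $s_1=\psi(3\kappa_1+2)$. All these constants are absolute. Now fix
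$$R>\max\{\mu,\ D(s_1+1)+2\kappa_1+2\}.$$
Choose $\ell$ as in Section 4. Choose $\rho\ge\rho_0$ large enough in terms of $R$, as specified below. Choose a multiple $h\ge h_0$ of $16$ with $\lambda h/\Delta\ge10\pi\sinh\rho$. Finally choose $n$ as in Proposition 5.1.

**The quotient.** Let $T$ be $Z$ with its metric multiplied by $\lambda$. By Proposition 5.1, Theorem 3.1 applies to the family of pairs
$$\big(f\langle r_\omega\rangle f^{-1},\ fA_\omega\big).$$
Put $\bar G=G/K$ and $\bar X=\dot T/K$, and let $\bar T$ be the image of $T$. By (2), for points of $T$ we have $\dot d\le d_Z$, and $d_Z\le\psi(\dot d)$ whenever $\dot d<2\rho$.

Assertion (i) follows from Proposition 4.1(a). An element with $\|g\|\le\ell$ is not long, so (ii) follows from Proposition 4.1(b) and Theorem 3.1(2). In particular $\bar a$ is elliptic of order $k$. The other two conditions of admissibility need two claims.

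**Claim 1.** *If $\bar g\ne1$ moves $\bar z$ by at most $s$, then $\bar z$ is at distance less than $s+1$ from $\bar T$.*

Choose lifts $z,g$ such that $z$ and $gz$ are joined by a path of length less than $s+1$. If the path misses $T$, it lies in a single open cone. Then $g$ stabilizes the base $fA_\omega$ of that cone. By Proposition 5.1(b), $g\in f\langle r_\omega\rangle f^{-1}\le K$, a contradiction.

**Claim 2.** *If $\rho$ is large enough in terms of $s$, then every long $g$ with $\|g\|_Z\le s$ satisfies $\|\bar g\|\ge1/\mu$.*

Suppose not, and put $f=g^\mu$, so that $\|\bar f\|<1$. By (H1) in $Z$, there is $p\in T$ with $\dot d(p,fp)=O(s+1)$. For large $\rho$, Theorem 3.1(2) gives $\bar f\ne1$.

The element $\bar f$ moves the midpoint of $[\bar p,\bar f\bar p]$ by at most $\kappa$. By Claim 1, it moves some $\bar z\in\bar T$ at distance $O(s+1)$ from $\bar p$ by at most $3\kappa+2$. Lift $\bar z$ to $z\in T\cap B(p,\rho/20)$. For large $\rho$, the point $fz$ also lies in this ball. Theorem 3.1(1) gives $\dot d(z,fz)\le3\kappa+2$. Hence
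$$\mu/D\le\|f\|_Z\le d_Z(z,fz)\le\psi(3\kappa+2),$$
contrary to the choice of $\mu$.

**The new action is $R$-tame.** Let $d(\bar p,\bar q)\ge R$, and suppose $\Sigma=\operatorname{St}(\bar p,\bar q;\kappa)$ is nontrivial. Apply Claim 1 to $\bar p$ and to a point of $[\bar p,\bar q]$ at distance $R$ from $\bar p$. We obtain $\bar p_1,\bar q_1\in\bar T$ with
$$|d(\bar p_1,\bar q_1)-R|\le2\kappa_1+2.$$
Every element of $\Sigma$ moves both points by at most $3\kappa_1+2$.

Lift $\bar p_1$ to $p_1\in T$, and lift $\bar q_1$ to $q_1\in T\cap B(p_1,\rho/20)$. For each $\bar g\in\Sigma$, choose a lift $g$ with $gp_1$ in this ball. For $\rho$ large in terms of $R$, the point $gq_1$ is in the ball too. By Theorem 3.1(1), all these lifts lie in $\operatorname{St}_Z(p_1,q_1;s_1)$, and $d_Z(p_1,q_1)\ge D(s_1+1)$.

By Proposition 4.1(c), the lifts generate a cyclic group $\langle c\rangle$ with $c$ long. A nontrivial lift is a power of $c$, so $\|c\|_Z\le s_1$. Claim 2 with $s=s_1$ gives $\|\bar c\|\ge1/\mu\ge1/R$. Since $\Sigma\subseteq\langle\bar c\rangle$, the action is $R$-tame.

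**The required pairs are good.** Let $\bar x=\bar f\bar a\bar f^{-1}$ and $\bar y=\bar f'\bar a\bar f'^{-1}$, with $\bar x\bar y^{-1}$ elliptic. Choose $z\in M_a$, so that $d_Z(z,az)\le1$. Then $\bar f\bar z\in M_{\bar x}$ and $\bar f'\bar z\in M_{\bar y}$. Lemma 3.2(d), applied to the new tame action, shows that these points are at distance $O_R(1)$.

Choose lifts $f,f'$ with $\dot d(fz,f'z)=O_R(1)$. For large $\rho$ this gives $d_Z(fz,f'z)=O_R(1)$. Put $x=faf^{-1}$ and $y=f'af'^{-1}$. Then $\|xy^{-1}\|_Z\le s_2$, where $s_2$ depends only on $R$. By Claim 2 with $s=s_2$, the element $xy^{-1}$ is not long.

If $xy^{-1}$ is elliptic on $X$, then $(x,y)$ is good by admissibility. Otherwise $(x,y)$ is active, and the new relations make its image good. In both cases $(\bar x,\bar y)$ is good.

We have imposed finitely many lower bounds on $\rho$, each depending only on $R$. So the parameters can be chosen in the stated order. ∎

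### Proof of Theorem A

Let $G_0=\langle a,b\mid a^k\rangle=\langle a\rangle*\langle b\rangle$ act on its Bass–Serre tree $X_0$, with edges of length $\kappa+1$. A loxodromic element moves every point by more than $\kappa$. A nontrivial elliptic element fixes a single vertex $v$ and moves each point $p$ by $2d(p,v)$. So the action is $R$-tame.

Distinct conjugates $x,y$ of $a$ fix distinct vertices, so $xy^{-1}$ is loxodromic. Thus $(G_0,a,X_0)$ is admissible.

Iterate Proposition 6.1 to obtain $G_0\twoheadrightarrow G_1\twoheadrightarrow\cdots$, and let $G$ be the direct limit.

Any pair of conjugates of $a$ in $G$ lifts to such a pair $(x,y)$ in $G_0$. By (i), the image of $xy^{-1}$ eventually has length less than $1/R$. It is then elliptic by Lemma 3.2. By admissibility the pair is good at that stage, and hence in $G$.

By (ii), every nontrivial element of $G_0$ of length at most $\ell$ remains nontrivial in $G$. This applies to the nontrivial powers of $a$. It also applies to the commutators $[a,b^j]$ with $j\ne0$, which have length $4(\kappa+1)$. So $a$ has order $k$ in $G$, and its conjugates $b^jab^{-j}$ are pairwise distinct.

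The conjugacy class of $a$ in $G$ is therefore an infinite $k$-quandle satisfying (1). Together with Proposition 2.1, this proves Theorem A. ∎

## References

[BF] M. Bonatto and S. Fioravanti, *Mal'cev classes of left quasigroups and quandles*, Quasigroups Related Systems 29 (2021); arXiv:2004.05368. Numbering follows the arXiv version.

[B1] M. Bonatto, *Medial and semimedial left quasigroups*, arXiv:2004.05370.

[B2] M. Bonatto, *Nilpotent left quasigroups*, arXiv:2204.04448.

[B3] M. Bonatto, *A conjecture on superconnected quandles*, arXiv:2401.03485.

[Bo] B. H. Bowditch, *Uniform hyperbolicity of the curve graphs*, Pacific J. Math. 269 (2014), 269–280.

[CDP] M. Coornaert, T. Delzant and A. Papadopoulos, *Géométrie et théorie des groupes*, Lecture Notes in Math. 1441, Springer, 1990.

[C1] R. Coulon, *On the geometry of Burnside quotients of torsion free hyperbolic groups*, Internat. J. Algebra Comput. 24 (2014), 251–345.

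[C2] R. Coulon, *Infinite periodic groups of even exponents*, arXiv:1810.08372.

[CS] R. Coulon and Z. Sela, *Equations in Burnside groups*, arXiv:2112.07409.

[DGO] F. Dahmani, V. Guirardel and D. Osin, *Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces*, Mem. Amer. Math. Soc. 245 (2017), no. 1156.

[DG] T. Delzant and M. Gromov, *Courbure mésoscopique et théorie de la toute petite simplification*, J. Topol. 1 (2008), 804–836.

[J] D. Joyce, *A classifying invariant of knots, the knot quandle*, J. Pure Appl. Algebra 23 (1982), 37–65.

[LS] X. Legaspi and M. Steenbock, *Uniform growth in small cancellation groups*, J. London Math. Soc. 113 (2026), e70526; arXiv:2405.14387.

[O] A. Yu. Ol'shanskii, *Geometry of Defining Relations in Groups*, Kluwer, 1991.
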